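\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd,amsthm,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Zp}{{\mathbb Z}_{(p)}}
\newcommand{\tZ}{\widetilde{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Hopf invariant one problem for finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55Q25; 55P35, 55P62, 55P65.}
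\keywords{Hopf invariants, homotopy periods, Milnor--Moore theorem, Eulerian idempotent}
\maketitle

We prove an integral form of the Milnor--Moore theorem which holds in every degree and
has optimal denominators, and we apply it to the generalized Hopf invariant one question
of Sinha and Walter \cite[Section~1.3]{SiWa13}. For simply connected $X$ they define
integer-valued homotopy periods through a map
$$\eta : H_B^{n-1}(X) \longrightarrow \Hom(\pi_n(X),\Z)$$
from the cohomology of the bar complex, and they ask for its cokernel $Q_n(X)$. This finite
group measures how far generalized linking numbers fall short of giving all homotopy
functionals. For spheres its calculation is Adams' theorem \cite{Adam60}. For general spaces
its exponent can grow factorially with $n$.

Rationally, the first Eulerian idempotent $e$ projects $H_m(\Omega X)$ onto $\pi_m(\Omega X)$.
It is a logarithm, so it carries the denominator $\lcm(1,\dots,m)$. Our main result,
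Theorem~\ref{T:main}, says that at large primes homotopy theory adds nothing to this denominator.
{\em If $X$ has dimension at most $2p-6$, then for every $m$ the operation
$\lcm(1,\dots,m)\cdot e$ on $H_m(\Omega X;\Zp)$ factors through the Hurewicz homomorphism.}
Torsion in the loop space homology is allowed. It follows that the $p$-primary part of
$Q_n(X)$ has exponent less than $n$. Taking all primes together, the exponent of $Q_n(X)$ for a
finite complex is at most $C^n$, where $C$ depends only on the dimension.

Examples show that little can be removed from these statements. The factor
$\lcm(1,\dots,m)$ in the main theorem is already needed for wedges of spheres.
The bound on dimension is correct up to an additive constant, since in dimension $2p+1$
the $p$-primary exponent can grow exponentially. Finally, the cokernel need not vanish at
large primes. We construct a single $18$-dimensional finite complex for which $\eta$ fails to be
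surjective at {\em every} prime (Theorem~\ref{T:everyprime}).

The proof has two stages. We first write down a natural word
$\exp(\ell\sum a_i\log g_i)$ in free nilpotent groups. Applied to a loop group it turns
homology classes into homotopy classes, but with poor denominators, because the lower
central series converges slowly. We then replace the lower central series by the Goodwillie
tower, which converges quickly. The two towers agree only below degree $2p-4$. The main
observation is that this range suffices if one works equivariantly. Homology classes of
$\Omega X$ of arbitrarily high degree are all carried by spheres in one $\Omega X$-space whose
free cells have dimension at most $\dim X+2$.

Integral versions of rational homotopy theory have been studied by Dwyer \cite{Dwye79},
McGibbon--Wilkerson \cite{McWi86}, Anick \cite{Anic89a, Anic89b}, Halperin \cite{Halp92} and
Scott \cite{Scot03}. Musin \cite{Musi26} recently calculated $Q_n$ for wedges of two-spheres.
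These results, and the sources of our techniques, are discussed in the last section.

\section{Hopf invariants from the logarithm}

Throughout, $X$ is an $r$-connected CW complex with $r\geq1$, and $G$ is its Kan loop group,
a connected free simplicial group equivalent to $\Omega X$. We write
$h:\pi_m(G)\to H_m(G)$ for the Hurewicz homomorphism. Its kernel is torsion, and rationally its
image is the space of primitives \cite{MiMo65}.

Whenever $Q_n(X)$ is mentioned, $X$ has finite type. Then $H_B^*(X)\cong H^*(\Omega X)$, and a Hopf
invariant is the evaluation of a cohomology class on the image of $h$
\cite[Proposition~1.5]{SiWa13}. Thus
$$Q_{m+1}(X)=\operatorname{coker}\bigl(h^*:\Hom(H_m(G),\Z)\to\Hom(\pi_m(G),\Z)\bigr).$$

\begin{definition}
Let $\ell_c=\lcm(1,\dots,c)$, and let $\psi^i$ be the map on $\widetilde H_*(G)$ induced by
$g\mapsto g^i$. Set
$$L_c=\sum_{i=1}^c\kappa_i\psi^i,\qquad\text{where}\quad
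\kappa_i=(-1)^{i-1}\frac{\ell_c}{i}\binom ci\in\Z.$$
\end{definition}

Comparing derivatives gives the polynomial identity
\begin{equation}\label{E:log}
\sum_{i=1}^c\kappa_i\bigl((1+x)^i-1\bigr)=\ell_c\sum_{j=1}^c(-1)^{j-1}\frac{x^j}{j}.
\end{equation}
On rational homology $\psi^i$ is the $i$th convolution power of the identity, and the first
Eulerian idempotent $e$ is the convolution logarithm of the identity. It is a projection onto
the primitives \cite[Chapter~3]{Reut93}. Since $G$ is $(r-1)$-connected, \eqref{E:log} shows
that $L_c=\ell_c\,e$ on $H_m(G;\Q)$ for $0<m<(c+1)r$.

\subsection{A word in free nilpotent groups}

For a pointed set $S$ let $F(S)$ and $\tZ[S]$ be the free group and free abelian group on
$S$, with the basepoint set equal to the identity. With $\gamma_j$ denoting the lower central
series, let
$$N_c(S)=F(S)/\gamma_{c+1}F(S),\qquad A_c(S)=\bigoplus_{j=0}^c\tZ[S]^{\otimes j}.$$
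We view $A_c(S)$ as a truncated tensor algebra, with augmentation ideal $I$. By the theorem
of Magnus and Witt, $s\mapsto1+s$ defines an injection $\mu:N_c(S)\to1+I$. Taking leading
terms identifies $\gamma_j/\gamma_{j+1}$ with the Lie elements of degree $j$, and these form a
direct summand of $\tZ[S]^{\otimes j}$.

Let $\cL:\tZ[S]\to A_c(S)$ be the linear map with $\cL(s)=\ell_c\log(1+s)$ for $s\in S$.

\begin{lemma}\label{L:word}
Every product $\cL(a_1)\cdots\cL(a_j)$ is divisible by $j!$ in $A_c(S)$. There is a natural
map of pointed sets $\Lambda:\tZ[S]\to N_c(S)$ with $\mu\Lambda(a)=\exp\cL(a)$. It satisfies
$\Lambda(s)=s^{\ell_c}$ for $s\in S$.
\end{lemma}

\begin{proof}
Let $q\leq j$ be a prime, and suppose $q^k\leq c<q^{k+1}$. Since $q$ divides $\ell_c/i$ for
$i<q^k$, each $\cL(a)$ lies in $qA_c(S)+I^{q^k}$. A product with $q$ factors from $I^{q^k}$
vanishes, so our product is divisible by $q^{j-q+1}$. This proves the first claim, because
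$v_q(j!)\leq(j-1)/(q-1)\leq j-q+1$.

Let $\mathfrak n\subset A_c(S)\otimes\Q$ be the rational Lie algebra generated by the
elements $\log(1+s)$. Then $\exp\mathfrak n$ is a group which contains the image of $\mu$
and the integral element $\exp\cL(a)$. Suppose $g\in\exp\mathfrak n$ is integral and
$g\equiv1$ modulo $I^j$. Its term of degree $j$ is a rational Lie element with integer
coefficients, so it is the term of degree $j$ of some $\mu(y)$ with $y\in\gamma_j$. Replacing
$g$ by $g\mu(y)^{-1}$ and continuing, we find that $g$ is in the image of $\mu$. This defines
$\Lambda$. The remaining claims follow from injectivity of $\mu$.
\end{proof}

We apply these functors levelwise to pointed simplicial sets. A first consequence is an estimate
which will take care of small primes.

\begin{proposition}\label{P:curtis}
For any prime $p$, the $p$-primary part of $Q_{m+1}(X)$ has exponent at most $2^m$.
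\end{proposition}

\begin{proof}
Curtis \cite{Curt65} proved that $G\to G/\gamma_jG$ is $\lceil\log_2j\rceil$-connected. So for
$c=2^m$ we have $\pi_m(G)\cong\pi_m(G/\gamma_{c+1}G)$. The composite
$$G\longrightarrow\tZ[G]\xrightarrow{\ \Lambda\ }N_c(G)\longrightarrow G/\gamma_{c+1}G$$
sends $g$ to $g^{\ell_c}$, and its first map induces $h$. Thus multiplication by $\ell_c$ on
$\pi_m(G)$ factors through $h$, and $\ell_c$ annihilates $Q_{m+1}(X)$. The $p$-part of $\ell_c$
is at most $c$.
\end{proof}

\subsection{Examples}

\begin{example}\label{X:BU}
By Bott periodicity, the Hurewicz image of a generator of $\pi_{2k-1}(U)$ is $(k-1)!$ times an
indivisible class. Hence $Q_{2k}(BU)=\Z/(k-1)!$.
\end{example}

\begin{example}\label{X:exp}
Let $X=\Sigma(S^2\vee\CP^p)$, which has dimension $2p+1$. Put
$K=S^2\wedge(\CP^p)^{\wedge k}$ and $m=2pk+2$. By the Hilton--Milnor theorem
$\Omega\Sigma K$ is a retract of $\Omega X$, so $Q_{m+1}(\Sigma K)$ is a summand of
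$Q_{m+1}(X)$.

Since $K$ is a suspension, its top homology class has finite order $t$ in the cokernel of
$h:\pi_m(\Omega\Sigma K)\to H_m(\Omega\Sigma K)$. There is then a map $S^{m+1}\to\Sigma K$ of
degree $t$ on the top cell. The product of the reduced Hopf bundles on $K$ has Chern character
with top coefficient $(p!)^{-k}$, so $(p!)^k$ divides $t$. As $H_m(\Omega\Sigma K)$ is free,
$Q_{m+1}(\Sigma K)$ is dual to the torsion in the cokernel of $h$. We conclude that
$Q_{2pk+3}(X)$ contains an element of order $(p!)^k$.
\end{example}

\begin{example}\label{X:wedge}
Let $X$ be a wedge of $c$ copies of $S^{r+1}$, so that $H_*(\Omega X)$ is the tensor algebra on
$x_1,\dots,x_c$. In $e(x_1\cdots x_c)$, a permutation with $j-1$ descents has coefficient
$\pm1/\bigl(j\binom cj\bigr)$; see \cite[Chapter~3]{Reut93}. Every $j\leq c$ occurs. So if
$N\cdot e$ preserves integral homology in degree $cr$, then $\ell_c$ divides $N$. The same
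holds after localizing at any prime.
\end{example}

\section{Hopf invariants of finite-dimensional complexes, and their denominators}

At large primes, the denominator forced by Example~\ref{X:wedge} is the only one.

\begin{theorem}\label{T:main}
Let $X$ be an $r$-connected CW complex of dimension $d$, with $r\geq1$, and let $p$ be a prime
with $d\leq2p-6$. Let $m\geq r$ and $c=\lfloor m/r\rfloor$. Then there is a homomorphism
$$\lambda:H_m(\Omega X;\Zp)\longrightarrow\pi_m(\Omega X)\otimes\Zp
\qquad\text{with}\qquad h\circ\lambda=L_c.$$
\end{theorem}

We keep these hypotheses until the proof is complete. We may assume $d\geq2$, so that $p\geq5$.

\subsection{Spheres in a $G$-space of low dimension}

In this subsection spaces, spectra, cells and homology groups are $p$-local. We use pointed
$G$-spaces and $G$-spectra in the Borel sense, that is, as local systems over $X\simeq BG$.
For such an object write $E_{hG}=EG_+\wedge_GE$. Since $G$ is connected, a bounded below $E$ has the
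same first non-zero reduced homology group as $E_{hG}$.

\begin{definition}
We write $\cd E\leq b$ if $\widetilde H^i(E_{hG};\pi)=0$ for all $i>b$ and all $\Zp$-modules
$\pi$.
\end{definition}

\begin{lemma}\label{L:lift}
Let $W$ be a simply connected pointed $G$-space with $\cd W\leq b$, where $b\geq2$. Let
$Y\to Y'$ be a $b$-connected map of connected pointed $G$-spaces. Then every $G$-map
$W\to Y'$ lifts to $Y$ up to equivariant homotopy.
\end{lemma}

\begin{proof}
We must extend a section of a fibration with $(b-1)$-connected fiber from $BG$ to
$EG\times_GW$. The latter space is simply connected. So the obstructions lie in groups
$H^{i+1}(W_{hG};\pi)$ with constant coefficients and $i\geq b$, and these vanish.
\end{proof}

We first remove the homology of $G$ one degree at a time, using Moore spectra.

\begin{lemma}\label{L:stable}
There are $G$-spectra $\cdots\to E_2\to E_1\to E_0=\Sigma^\infty G_+$, where $G$ acts on itself by
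translation, such that $E_m$ is $(m-1)$-connected, $H_i(E_m)\to H_i(G)$ is an isomorphism for
$i\geq m$, and $\cd E_m\leq m+d-1$.
\end{lemma}

\begin{proof}
The conditions hold for $E_0$, whose orbit spectrum is $S^0$. Given $E_m$, let $\pi=H_m(E_m)$
and let $M$ be the Moore spectrum with homology $\pi$ in degree $m$. The fiber of
$M\to\Sigma^mH\pi$ has no homotopy below degree $m+2p-3$. Since $\cd E_m\leq m+2p-3$, the
fundamental class $(E_m)_{hG}\to\Sigma^mH\pi$ lifts to $M$. We obtain a $G$-map $E_m\to M$, for
the trivial action on $M$, which is an isomorphism on $H_m$.

Its fiber $E_{m+1}$ has the required connectivity and homology. In the cofiber sequence
$$X_+\wedge\Sigma^{-1}M\longrightarrow(E_{m+1})_{hG}\longrightarrow(E_m)_{hG}$$
the first term has cells of dimension at most $m+d$. Hence $\cd E_{m+1}\leq m+d$.
\end{proof}

Next we desuspend this sequence.

\begin{lemma}\label{L:unstable}
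There are simply connected pointed $G$-spaces $\cdots\to W_4\to W_3$ and equivalences of
$G$-spectra $\Sigma^\infty W_m\simeq E_m$ under which each $W_{m+1}\to W_m$ induces the map
$E_{m+1}\to E_m$ up to homotopy.
\end{lemma}

\begin{proof}
Fix $m\geq3$ and put $b=m+d-1$. Then $p(m-1)-b=(p-1)(m-1)-d\geq4$. Let
$U=\Omega^\infty\Sigma^{-1}E_m$, and let $\epsilon:\Sigma^\infty\Sigma U\to E_m$ be evaluation.

The spectrum $\Sigma^\infty U$ has a natural convergent tower whose $j$th layer is
$((\Sigma^{-1}E_m)^{\wedge j})_{h\Sigma_j}$, and the map to the first stage is evaluation
\cite{Aron99, AhKu02}. Only the layers with $j<p$ contribute to $\widetilde H_i(\Sigma U)$ for
$i\leq p(m-1)$. Let $\omega\in\Z$ be a primitive root modulo $p$, and let $w$ be the self-map of
$\Sigma U$ induced by multiplication by $\omega$ on $E_m$. For $j<p$ the homology of the $j$th
layer is a quotient of that of the smash power, so $w$ acts on it by $\omega^j$. These numbers
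are distinct modulo $p$. Thus for $i\leq b+4$ the group $\widetilde H_i(\Sigma U)$ is the direct
sum of eigenspaces for $\omega,\dots,\omega^{p-1}$, and $\epsilon$ maps the first of these
isomorphically to $H_i(E_m)$.

Using the suspension coordinate to form differences, let $T$ and $T'$ be the telescopes of the
equivariant self-maps
$$\theta=(w-\omega^2)\circ\cdots\circ(w-\omega^{p-1})\qquad\text{and}\qquad w-\omega$$
of $\Sigma U$. The sum of the inclusions $\Sigma U\to T\vee T'$ is a homology isomorphism through
degree $b+4$. Since $\epsilon\theta$ is a unit multiple of $\epsilon$, the map $\epsilon$ extends
to a $G$-map $\tau:\Sigma^\infty T\to E_m$. It too is a homology isomorphism through degree $b+4$.

We take $W_m$ to be a skeleton of $T$. As $T$ is $2$-connected, there is a $(b-1)$-connected
$G$-map $W'\to T$ with $W'$ built from free $G$-cells of dimensions $3,\dots,b-1$. The cofiber
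$K$ of $\Sigma^\infty W'\to E_m$ is $(b-1)$-connected and has $\cd K\leq b$. By the universal
coefficient theorem the homology of $K_{hG}$ is free and concentrated in degree $b$. Moreover
$$H_b(K_{hG})\cong H_b(K)\cong H_b(T,W')\cong\pi_b(T,W').$$
Attach free $b$-cells to $W'$ according to a basis of this module, obtaining $W_m\to T$. The
cofiber of $\Sigma^\infty W_m\to E_m$ is bounded below and has acyclic orbits, so it is
contractible. In particular $\cd W_m\leq b$, and $W_m\to T$ is $(b+1)$-connected.

By Lemma~\ref{L:lift}, the composite $W_m\to T\to T\vee T'$ lifts to $\Sigma U$. Following this lift
by $\epsilon$ gives our equivalence $\Sigma^\infty W_m\simeq E_m$. Now restore subscripts and
consider
$$W_{m+1}\longrightarrow\Sigma U_{m+1}\longrightarrow\Sigma U_m\longrightarrow T_m.$$
Since $\cd W_{m+1}\leq b+1$, this lifts to $W_m$. By naturality of $\epsilon$, the lift induces
$E_{m+1}\to E_m$.
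\end{proof}

\begin{proposition}\label{P:carrier}
There is a simply connected pointed $G$-space $W$ with $\cd W\leq d+2$, and a $G$-map
$W\to\Zp[G]$, such that $\pi_m(W)\to\pi_m(\Zp[G])=H_m(G)$ is a split surjection for every
$m\geq3$.
\end{proposition}

\begin{proof}
Take $W=W_3$ with the map
$W_3\to\Omega^\infty E_3\to\Omega^\infty E_0\to\Omega^\infty(H\Zp\wedge G_+)\simeq\Zp[G]$.
A splitting is given by $H_m(G)\cong H_m(W_m)\cong\pi_m(W_m)\to\pi_m(W_3)$.
\end{proof}

\subsection{The Goodwillie tower and the lower central series}

Let $P_c$ be the $c$th stage of the Goodwillie tower of the identity functor on pointed spaces
\cite{Good03}. For $r$-connected $Y$, the map $Y\to P_cY$ is $((c+1)r+1)$-connected. For a pointed
simplicial set $Z$ write
$$P(Z)=\Omega P_c(\Sigma Z).$$
This is the universal $c$-excisive functor under $F(Z)\simeq\Omega\Sigma Z$.

\begin{lemma}\label{L:sets}
For a pointed set $S$, the map $F(S)\to P(S)$ induces $N_c(S)\cong\pi_0P(S)$. Moreover
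$\pi_iP(S)\otimes\Zp=0$ for $0<i<2p-4$.
\end{lemma}

\begin{proof}
These functors preserve filtered colimits, so we may take $S$ finite. The first statement is then
a theorem of Biedermann and Dwyer \cite{BiDw10}.

For the second, Brantner and Heuts \cite[Section~2]{BrHe20}, refining \cite{ArKa98}, show that the
Hilton--Milnor map induces a natural equivalence
$$\prod_w\Omega P_{\lfloor c/|w|\rfloor}\bigl(\Sigma\,w(Z_1,\dots,Z_k)\bigr)
\longrightarrow P(Z_1\vee\cdots\vee Z_k).$$
Here $w$ runs over basic Lie words, evaluated using the smash product, and the $Z_i$ are connected.
Both sides are $c$-excisive in each variable. The value of a $c$-excisive functor at $S^0$ is a
homotopy limit of its values at the joins of $S^0$ with non-empty finite sets, and these joins are
connected. So the equivalence also holds when every $Z_i$ is $S^0$. Thus $P(S)$ is a finite product
of spaces $\Omega P_j(S^1)$.

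The first layer of the tower for $S^1$ is $\Sigma^\infty S^1$, which has no $p$-local homotopy in
degrees strictly between $1$ and $2p-2$. The other layers are $p$-locally trivial except at the
stages $p^a$ with $a\geq1$, where the layer has no $p$-local homotopy below degree
$2p^a-2a-1\geq2p-3$ \cite{ArMa99, ArDw01}. Looping once gives the claim.
\end{proof}

For a pointed simplicial set $Z$, let $C(Z)$ be the realization of the simplicial space
$[q]\mapsto P(Z_q)$. Passing to components levelwise gives $\rho:C(Z)\to N_c(Z)$. There is also
an assembly map $C(Z)\to P(Z)$. The functor $A_c$, based at $1$, is $c$-excisive because it is a
product of the functors $\tZ[Z^{\wedge j}]$ with $j\leq c$. So the Magnus map $F\to A_c$ extends to
$\hat\mu:P\to A_c$.

\begin{lemma}\label{L:square}
The $p$-localization of $\rho$ on identity components is $(2p-4)$-connected, and the following
square commutes up to homotopy.
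$$\begin{CD}
C(Z) @>>> P(Z)\\
@V{\rho}VV @VV{\hat\mu}V\\
N_c(Z) @>{\mu}>> A_c(Z)
\end{CD}$$
\end{lemma}

\begin{proof}
Levelwise, $\rho$ is a loop map which is onto on components. Its fiber is therefore the realization
of the identity components of the $P(Z_q)$. This is a connected loop space. By Lemma~\ref{L:sets}
and the skeletal spectral sequence, its reduced $p$-local homology vanishes below degree $2p-4$.
This proves the first claim.

Since $A_c$ is defined levelwise, naturality of assembly identifies the upper route with the
realization of the maps $P(Z_q)\to A_c(Z_q)$. Their targets are discrete, so they factor uniquely
through $\pi_0P(Z_q)=N_c(Z_q)$. The resulting map is $\mu$, because $F(Z_q)\to N_c(Z_q)$ is onto.
\end{proof}

\subsection{Completeness up to denominators}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The group $G$ acts levelwise on $G_+$. By naturality, the maps
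$$\Z[G]=\tZ[G_+]\xrightarrow{\ \Lambda\ }N_c(G_+)\xleftarrow{\ \rho\ }C(G_+)$$
are equivariant. Pass to identity components and localize at $p$, which we omit from the notation.
The space $W$ of Proposition~\ref{P:carrier} has $\cd W\leq d+2\leq2p-4$. By Lemmas~\ref{L:lift}
and~\ref{L:square}, the composite $W\to\Z[G]\to N_c(G_+)$ lifts to $C(G_+)$.

Now forget the action and apply the pointed map $G_+\to G$ which is the identity on $G$. Using the
splitting in Proposition~\ref{P:carrier}, for $m\geq3$ we get a homomorphism
$$\nu:H_m(G)\longrightarrow\pi_mC(G)\qquad\text{with}\qquad\rho_*\nu=\Lambda_*.$$
Such a $\nu$ also exists for $m\leq2$, where $\rho_*$ is an isomorphism.

Since $\Sigma G$ is $r$-connected and $m<(c+1)r$, the map $\pi_mF(G)\to\pi_mP(G)$ is an
isomorphism. So $\nu$ followed by assembly gives $\nu':H_m(G)\to\pi_mF(G)$. Define $\lambda$ to be
$\nu'$ followed by the map induced by multiplication $F(G)\to G$.

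It remains to calculate $h\lambda$. The Magnus map extends linearly to $\Z[F(G)]\to A_c(G)$, and we
claim this is an isomorphism on $\pi_m$. Indeed $F(G)$ is equivalent to the James monoid on $G$. The
substitution $g\mapsto1+g$ identifies the monoid ring of the latter with the tensor algebra on
$\tZ[G]$, and $\tZ[G]^{\otimes j}$ is $(jr-1)$-connected.

By Lemma~\ref{L:square}, this isomorphism carries $h\nu'$ to the map on $\pi_m$ induced by
$\mu\Lambda=\exp\cL$. For $j\geq2$, Lemma~\ref{L:word} shows that $a\mapsto\cL(a)^j/j!$ is the
restriction to the diagonal of an integral multilinear map. It thus factors through the reduced
diagonal $\tZ[G]\to\tZ[G]^{\wedge j}$, and so is zero on $\pi_m$. Hence $h\nu'$ corresponds to
$\cL_*$.

By \eqref{E:log}, $\cL$ lifts to the linear map $\tZ[G]\to\Z[F(G)]$ which sends $g$ to
$\sum\kappa_i([g]^i-1)$, where $[g]$ is the generator of $F(G)$ labeled by $g$. This lift therefore
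induces $h\nu'$. Multiplication sends $[g]^i$ to $g^i$, and we conclude that
$h\lambda=\sum\kappa_i\psi^i=L_c$.
\end{proof}

\begin{corollary}\label{C:cokernel}
Let $X$ be a finite $r$-connected complex of dimension at most $2p-6$. Then the $p$-primary part of
$Q_n(X)$ is annihilated by $\ell_c$, where $c=\lfloor(n-1)/r\rfloor$. For $n>r$ its exponent is thus
at most $(n-1)/r$.
\end{corollary}

\begin{proof}
Let $\alpha\in\pi_{n-1}(G)$. We have $\psi^ih(\alpha)=i\,h(\alpha)$, so
$L_ch(\alpha)=\ell_ch(\alpha)$. Then $\lambda h(\alpha)-\ell_c\alpha$ is in the kernel of $h$ and
is torsion. For any $\phi:\pi_{n-1}(G)\to\Zp$ it follows that
$\ell_c\phi=(\phi\lambda)\circ h$.
\end{proof}

The class $\phi\lambda$ has a description in terms of the Harrison complex. By the completeness
theorem of \cite{SiWa13}, $\phi$ is the Hopf invariant of a unique rational Harrison class. Barr's
splitting lifts that class to the bar complex, where it is the functional $\phi h^{-1}e$. We have
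shown that $\ell_c$ times this lift is $p$-integral.

\begin{corollary}\label{C:growth}
Let $X$ be a finite simply connected complex of dimension $d$, and let $t$ be the number of primes
less than $d/2+3$. Then the exponent of $Q_n(X)$ is at most
$2^{t(n-1)}\ell_{n-1}\leq2^{(t+2)(n-1)}$.
\end{corollary}

\begin{proof}
Use Proposition~\ref{P:curtis} at these $t$ primes and Corollary~\ref{C:cokernel} at the others,
together with the classical bound $\ell_m\leq4^m$.
\end{proof}

Example~\ref{X:BU} shows that finite dimension is needed here. Example~\ref{X:exp} shows that
exponential growth occurs, and that Theorem~\ref{T:main} is false for $d=2p+1$.

\section{Failure of Hopf invariant one at every prime}

For spheres the cokernel of $\eta$ vanishes at odd primes. We now show that nothing of the kind is
true for finite complexes in general. The plan is to make an indivisible Whitehead product
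congruent modulo $p$, in loop space homology, to the Bockstein of a $p$th power.

We need some notation for a fibration $F\to Y\xrightarrow{q}B$. Holonomy makes $H_*(F)$ a left
$H_*(\Omega B)$-module, and the connecting map $\partial:\Omega B\to F$ induces a module map. For
$y\in\pi_*(\Omega F)$ let $\langle y\rangle\in H_*(F)$ be the Hurewicz image of its adjoint. The
Samelson product of $\xi\in\pi_*(\Omega Y)$ with $y$ lifts naturally to $\pi_*(\Omega F)$, and
\begin{equation}\label{E:hol}
\langle[\xi,y]\rangle=\pm h(q\xi)\,\langle y\rangle,
\end{equation}
with a sign depending only on degrees. To see this, consider the universal case
$S^i\vee S^j\to S^i$, whose fiber is $\Omega S^i_+\wedge S^j$. Both sides generate $H_{i+j-1}$ of
this fiber, the left side because attaching the top cell of $S^i\times S^j$ kills that group.

Let $A_0$ be a finite product of finite wedges of three-spheres, possibly a point. Then
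$R_0=H_*(\Omega A_0)$ is a tensor product of free algebras on spherical classes of degree two. By the
Jacobi identity, $R_0$ acts by iterated Samelson products on $\pi_*(\Omega Y)$ for any space $Y$
under $A_0$. Let $J\subset R_0$ be a left ideal with homogeneous generators $r_1,\dots,r_k$.

\begin{definition}
Let $u$, $b$ and $w$ generate $\pi_3(\Omega S^4)$, $\pi_2(\Omega S^3)$ and $\pi_1(\Omega S^2)$. Form
$A$ from $A_0\vee S^4$ by attaching one cell along each $r_i\cdot u$. Let $q:A\to B_1=A/S^4$ be the
quotient map, and put $B_2=B_1\vee S^3$. Let $X_1$ be the homotopy pushout of
$$A\times B_2\xleftarrow{\ (1,q)\ }A\xrightarrow{\ (1,*)\ }A\times S^2.$$
Define $X(J)$ by attaching a five-cell to $X_1$ along $u-[b,w]$, where $u$ comes from the first factor
of $A\times B_2$ and $b$ from the second. It is a finite simply connected complex.
\end{definition}

\begin{proposition}\label{P:example}
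Let $p$ be a prime. Suppose a monomial $a\in R_0$ satisfies $pa\in J$ and $a\notin J+pR_0$. Then $p$
divides the order of $Q_n(X(J))$, where $n=p(|a|+4)$.
\end{proposition}

\begin{proof}
Write $X=X(J)$ and $s=|a|+4$. Choose a homomorphism $f:R_0\to\Z$, supported in degree $|a|$, with
$f(J)\subset p\Z$ and $f(a)$ prime to $p$. Augmentations are denoted by $\varepsilon$.

\smallskip
{\em Step 1: the fiber $F_A$ of $q$.}
The $i$th cell of $A$ gives a class $v_i\in\pi_*(\Omega B_1)$ whose image under $\partial$ is the
adjoint of the lift of $r_i\cdot u$. These classes give an equivalence
$B_1\simeq A_0\vee\bigvee S^{|r_i|+5}$. So $R_1=H_*(\Omega B_1)$ is obtained from $R_0$ by freely
adjoining primitive generators $v_i$ of even degree. Multiplication gives an isomorphism of coalgebras
$T(V)\otimes R_0\cong R_1$. Here $V$ is the free $R_0$-module generated by the $v_i$ under the adjoint
action, and the tensor algebra $T(V)$ is the Hopf kernel of $R_1\to R_0$.

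Pull back the path fibration over the pushout square defining $B_1$. This shows that the homotopy
pushout of $\Omega B_1\leftarrow\Omega B_1\times S^4\to F_A$ is contractible. By Mayer--Vietoris,
$\widetilde H_*(F_A)$ is the free $R_1$-module on $\langle u\rangle$, and we identify it with
$T(V)\otimes R_0$.

Since $A_0\to B_1$ lifts to $A$, the map $\partial_*$ kills the positive-degree part of $R_0$. By
\eqref{E:hol} it sends $v_i$ to $\pm r_i\langle u\rangle$. Hence $\partial_*V\subset J\langle u\rangle$,
and $g=\frac1pf\partial_*$ is an integer-valued functional on $V$, supported in degree $s$. Define
$$\chi_j=g^{\otimes j}\otimes\varepsilon\in H^{js}(\Omega B_1),\qquad
\phi_A=g^{\otimes(p-1)}\otimes f\in H^n(F_A).$$
Because $\partial_*$ is $R_1$-linear and $V$ is primitive,
\begin{equation}\label{E:product}
\partial^*\phi_A=p\chi_p=\chi_1\smile\chi_{p-1}.
\end{equation}

As $pa\in J$, the class $p\,(a\cdot u)$ vanishes in $\pi_*(\Omega A)$. So the adjoint of $p$ times the
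lift of $a\cdot u$ equals $\partial\bar v$ for some $\bar v\in\pi_s(\Omega B_1)$. After subtracting a
class from $\pi_s(\Omega A_0)$ we may assume $h(\bar v)\in T(V)$. The equality
$p\chi_1=(\varepsilon\otimes f)\partial_*$ gives $\chi_1(h\bar v)=\pm f(a)$. Since the $g^{\otimes j}$
are the coefficients of a graded algebra map from $T(V)$ to a polynomial ring on one generator of degree
$s$, we get
\begin{equation}\label{E:unit}
\phi_A\bigl(h(\bar v)^{p-1}a\langle u\rangle\bigr)=\pm f(a)^p,
\end{equation}
which is prime to $p$.

Viewed in $\pi_{s+1}(A,F_A)$, the class $\bar v$ extends $a\cdot u$ over $S^s\cup_pe^{s+1}$. The adjoint
of this extension gives a primitive class $v\in H_s(\Omega A;\Fp)$ with $q_*v=h(\bar v)$ and with
Bockstein $\beta v=\pm h(a\cdot u)$.

\smallskip
{\em Step 2: a class whose Hopf invariants are all divisible by $p$.}
Let $\xi_1,\dots,\xi_t$ be the list consisting of $p-1$ copies of $v$ followed by the letters of $a$. We
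regard these in $H_*(\Omega X;\Fp)$ through the first factor of $A\times B_2$. Let
$\hat\xi_1,\dots,\hat\xi_t$ be the corresponding list of integral homotopy classes of $\Omega B_1$, with
$\bar v$ in place of $v$, mapped to $\Omega X$ through the second factor. Set
$$\alpha=[b,[\hat\xi_t,[\hat\xi_{t-1},\dots[\hat\xi_1,w]\dots]]]\in\pi_{n-1}(\Omega X).$$

In $H_*(\Omega X;\Fp)$, where we omit $h$, classes from the two factors commute. The map $(1,q)$ sends
$\xi_i$ to $\xi_i+\hat\xi_i$, which therefore commutes with $w$. Using also $u=[b,w]$, we find
$$\ad\xi_1\cdots\ad\xi_t(u)=\ad b\,\ad\xi_1\cdots\ad\xi_t(w)
=(-1)^t\ad b\,\ad\hat\xi_t\cdots\ad\hat\xi_1(w).$$
The right side is $\pm h(\alpha)$. Up to sign, the left side is
$$(\ad v)^{p-1}(\beta v)=\sum_{i=0}^{p-1}v^i(\beta v)v^{p-1-i}=\beta(v^p),$$
which is the reduction of an integral torsion class. So $h(\alpha)$ is divisible by $p$ modulo torsion,
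and every Hopf invariant of $\alpha$ is divisible by $p$.

\smallskip
{\em Step 3: a functional on a fiber.}
Let $B=B_1\times B_2$ and $R_2=H_*(\Omega B_2)$. Map $X_1$ to $B$ by retracting onto $A\times B_2$ and
applying $q\times1$. The fiber is $F_1=F_A\cup_E(E\times S^2)$, where $E$ is the fiber of
$(q,q):A\to B$. It retracts onto $F_A$, with quotient $E_+\wedge S^2$. Moreover $E$ maps to the fiber of
the diagonal $B_1\to B$. That fiber is $\Omega B_2$, and $y_1\otimes y_2\in R_1\otimes R_2$ acts on its
homology by $z\mapsto y_2\,z\,\sigma(y_1)$, where $\sigma$ is the antipode. We obtain
$H_*(\Omega B)$-linear maps
$$\zeta:\widetilde H_*(F_1)\to\widetilde H_*(F_A),\qquad\zeta':\widetilde H_*(F_1)\to R_2,$$
with $\zeta\langle u\rangle=\langle u\rangle$, $\zeta\langle w\rangle=0$, $\zeta'\langle u\rangle=0$ and
$\zeta'\langle w\rangle=1$.

The algebra $R_2$ is obtained from $R_1$ by freely adjoining $b$. Define $\phi':R_2\to\Z$ to be zero on
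words which do not contain $b$ exactly once, and by
$$\phi'\bigl(y\,b\,\sigma(y')\bigr)=\varepsilon(y)\,\phi_A\bigl(y'\langle u\rangle\bigr)
\qquad\text{for }y,y'\in R_1.$$
By \eqref{E:hol}, for one choice of sign the functional $\phi_A\zeta\pm\phi'\zeta'$ vanishes on the
submodule $D$ generated by $\langle u-[b,w]\rangle$.

Extend $X_1\to B$ over $X$ using the lift of $u-[b,w]$ to $\Omega F_1$. The new fiber is
$F=F_1\cup(\Omega B\times e^5)$. Thus $H_*(F_1)/D$ embeds in $H_*(F)$ with free abelian cokernel, and our
functional extends to a class $\phi\in H^n(F;\Z)$. The class $\alpha$ lifts to $\Omega F$ because $w$
does. By \eqref{E:hol} and \eqref{E:unit}, $\phi\langle\alpha\rangle$ is prime to $p$. The connecting map
$\Omega B\to F$ factors through $\Omega B_1\to F_A$, and $H_*(\Omega B)$ is free. So by \eqref{E:product},
$\partial^*\phi$ is a product of two classes of positive degree.

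\smallskip
{\em Step 4: $\alpha$ is not divisible by $p$ modulo torsion.}
Otherwise $k\alpha=kp\,\alpha'$ for some $\alpha'$ and some $k>0$. Let $M=S^{n-1}\cup_{kp}e^n$. Consider the
pinch map $M\to S^n$ followed by $k$ times the lift of $\alpha$ to $\pi_n(F)$. This map becomes null in
$X$, so it factors through $\partial:\Omega B\to F$. Products vanish in the suspension $M$, so $\phi$ pulls
back to zero. But its pullback is $k\,\phi\langle\alpha\rangle$, which is non-zero in $H^n(M)=\Z/kp$. This
is a contradiction.

Some homomorphism $\pi_n(X)\to\Z$ therefore takes a value prime to $p$ on $\alpha$. By Step~2, evaluation
on $\alpha$ induces a surjection $Q_n(X)\to\Z/p$.
\end{proof}

\begin{example}\label{X:attained}
Take $A_0$ to be a point, $J=(p)$ and $a=1$. Then $X(J)$ has dimension $10$, and $Q_{4p}(X(J))$ has
$p$-torsion. For $p\geq11$ Corollary~\ref{C:cokernel} applies, and says that this torsion has exponent at
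most $p$. So the bound in that corollary is attained at each of these primes.
\end{example}

\begin{theorem}\label{T:everyprime}
There is a finite simply connected complex $X$ of dimension $18$ such that, for every prime $p$, the group
$Q_{2p(p+5)}(X)$ has an element of order $p$.
\end{theorem}

\begin{proof}
Let $A_0$ be the product of two copies of $S^3\vee S^3\vee S^3$, so that
$R_0=\Z\langle x,y,z\rangle\otimes\Z\langle x',y',z'\rangle$. Let $J$ be generated by
$$x-x',\quad y-y',\quad z-z',\quad xy-yx-y^2,\quad xz,\quad zx.$$
Then $A$ and $B_2$ have dimension $9$, and $X(J)$ has dimension $18$. The quotient of $R_0$ by the first
three generators is $\Z\langle x,y,z\rangle$, with primed letters acting by right multiplication. So
$R_0/J$ is the ring with generators $x,y,z$ and relations $xy-yx=y^2$ and $xz=zx=0$.

Put $a=zy^{p+1}z$. In this ring $xy^p-y^px=py^{p+1}$, and multiplying by $z$ on both sides gives $pa=0$. To
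see that $a$ is non-zero modulo $p$, consider the following module
$\Fp e_0\oplus\Fp[Y]\oplus\Fp e_1$. The elements $x$ and $y$ kill $e_0$ and $e_1$, and act on $\Fp[Y]$ by
$Y^2\frac{d}{dY}$ and by $Y$. The element $z$ sends $e_0$ to $1$, sends $Y^{p+1}$ to $e_1$, and kills the
other basis vectors. The three relations hold, and $ae_0=e_1$. Now apply Proposition~\ref{P:example}, with
$|a|=2p+6$.
\end{proof}

\section{Applications and open questions}

\subsection{The Milnor--Moore theorem modulo torsion}

Let $X$ be finite and satisfy the hypotheses of Theorem~\ref{T:main}. Let $\mathcal P$ be the Lie algebra of
primitives in $H_*(\Omega X;\Zp)/\text{torsion}$, and let $\Pi\subset\mathcal P$ be the Hurewicz image,
which is isomorphic to $(\pi_*(\Omega X)\otimes\Zp)/\text{torsion}$. Since $e$ is the identity on
primitives, for $m\geq r$ we have
$$\ell_{\lfloor m/r\rfloor}\,\mathcal P_m\ \subset\ \Pi_m\ \subset\ \mathcal P_m.$$
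Thus loop space homology locates the homotopy lattice to within a factor of $m/r$ in every degree. For the
complex of Theorem~\ref{T:everyprime}, $\Pi\neq\mathcal P$ at every prime. So the equality of homotopy with
primitives can fail over every proper subring of $\Q$ at once, even modulo torsion.

\subsection{The non-simply-connected setting}

Finite type was not used in Theorem~\ref{T:main}. It therefore applies to the universal cover of any
connected complex $Y$ of dimension at most $2p-6$, whatever its fundamental group. The proof of
Corollary~\ref{C:cokernel} shows that for $n\geq2$ and any $\phi:\pi_n(Y)\to\Zp$, the functional
$\ell_{n-1}\phi$ is evaluation of a class in $H^{n-1}(\Omega Y;\Zp)$. We do not claim that this class comes
from the bar complex of $Y$ itself.

\subsection{The exact cokernel}

Our results bound $Q_n(X)$ but do not calculate it. Although the denominator in Theorem~\ref{T:main} is
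optimal, we know that the resulting bound on $Q_n(X)$ is attained only in cases where that bound is $1$ or
$p$. Can $\Z/p^2$ occur when $d\leq2p-6$? All of the $p$-torsion found in Proposition~\ref{P:example} lies in
degrees divisible by $2p$. Is this forced in that range of dimensions? We also leave open whether
Theorem~\ref{T:main} holds for $2p-5\leq d\leq2p$.

\section{Comparison with other approaches}

Sinha and Walter \cite{SiWa13} observed that $Q_n(X)$ is finite, and that Adams' theorem calculates it for
spheres. Musin \cite{Musi26} uses that theorem and the Hilton--Milnor decomposition to calculate it for
wedges of two-spheres. A related problem is to bound the orders of Postnikov invariants of $H$-spaces, for
which see \cite{ArPo99}.

Dwyer's tame homotopy theory \cite{Dwye79} and Anick's local Milnor--Moore theorem \cite{Anic89b} describe
homotopy groups algebraically, but at a fixed prime they cover only a finite range of degrees. McGibbon and
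Wilkerson \cite{McWi86} treat all degrees at large primes for rationally elliptic complexes, by decomposing
the loop space into spheres and loop spaces of spheres.

For arbitrary finite complexes, Anick \cite{Anic89a} and Halperin \cite{Halp92} found enveloping algebra
structures on the chains and homology of the loop space at large primes. The closest result to ours is that
of Scott \cite{Scot03}. For odd $p\geq d/r$ he shows that $H_*(\Omega X;\Zp)/\text{torsion}$ is the
enveloping algebra of $\mathcal P$, and that $\mathcal P/\Pi$ is torsion. Theorem~\ref{T:main} bounds this
torsion, and Theorem~\ref{T:everyprime} shows that it cannot be removed by inverting finitely many primes.

Several of our ingredients have a long history. The map $\Lambda$ is a form of Lazard's inversion of the
Baker--Campbell--Hausdorff formula \cite{Laza54}, with denominators cleared. Lemma~\ref{L:stable} is an
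elementary obstruction argument, in the spirit of the question in \cite{McWi86} about the vanishing of reduced
powers on loop spaces, and we make no claim of novelty for it. Splitting a suspension by the eigenvalues of a
primitive root goes back to Mimura, Nishida and Toda \cite{MNT71}. The comparison of the Goodwillie tower with
the lower central series is due to Biedermann and Dwyer \cite{BiDw10}. What we add is the equivariant lift of
$\Lambda$ from one tower to the other, which converts their agreement in low degrees into a statement about all
homotopy groups of $X$.

In Proposition~\ref{P:example}, the class $(\ad v)^{p-1}(\beta v)$ and the use of the fiber of a pinch map
come from the work of Cohen, Moore and Neisendorfer on Moore spaces \cite{CMN79}. Finite complexes whose loop
space homology has torsion at every prime were first constructed by Anick \cite{Anic86} and Avramov
\cite{Avra86}, and our use of a finitely presented ring follows theirs. The space $X(J)$ converts such torsion
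into divisibility of the Hurewicz image of a class of infinite order.

\end{document}
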